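\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}

\def\qed{\hfill\hbox{\hskip 6pt\vrule width6pt height7pt
depth1pt \hskip1pt}\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lo}{\mathcal{L}_0}
\newcommand{\Zad}{\mathcal{Z}_{ad}}

\begin{document}

\begin{center}
\textbf{\Large Verification Theorems for Stochastic Optimal Control
Problems via a Splitting of the Drift}

\vspace{5mm}

Claude. Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\textbf{A.M.S. Subject Classification}: Primary: 93E20, 49L20, 60H10.
Secondary: 60G44, 35K65.

\vspace{3mm}

\textbf{Abstract.} We give a short proof of the verification theorem of
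Gozzi and Russo for $C^{0,1}$ strong solutions of the
Hamilton-Jacobi-Bellman equation. The controlled part of the drift is
replaced by finitely many small jumps. It\^o's formula handles the
uncontrolled motion between the jumps, and the mean value theorem handles
the jumps. Neither the Fukushima-Dirichlet decomposition nor Girsanov's
theorem is used. The two alternative assumptions of the original theorem,
on the gradients of the approximating solutions and on the range of the
diffusion coefficient, both turn out to be unnecessary. We also make
explicit an integrability condition used tacitly in the original proof,
and show by an example that it cannot be omitted.

\section{Introduction\label{INTRO}}

Consider a controlled diffusion
\[
dy=[F_0(s,y)+F_1(s,y,z)]\,ds+B(s,y)\,dW ,
\]
and suppose that its Hamilton-Jacobi-Bellman (HJB) equation has a solution
$v$ which is continuous together with its space gradient
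($v\in C^{0,1}$). Suppose also that $v$ is a \emph{strong} solution, that
is, a locally uniform limit of smooth solutions $v_i$ of approximating
linear equations. Gozzi and Russo \cite[Theorems 2.7 and 4.9]{GR} proved a
verification theorem for such a $v$.

The difficulty is that It\^o's formula for $v_i(s,y(s))$ contains the term
$\int\langle\partial_xv_i,F_1\rangle ds$, while nothing is known about the
gradients $\partial_xv_i$. In \cite[Hypothesis 4.7]{GR} it is therefore
assumed that
\begin{itemize}
\item[(a)] either $\int\langle\partial_xv_i-\partial_xv,F_1\rangle ds\to0$
uniformly in probability along every controlled trajectory,
\item[(b)] or $F_1$ takes values in the range of $B$, and $B^{-1}F_1$ is
bounded, $B^{-1}$ being the pseudo-inverse.
\end{itemize}
The proof then relies on the theory of weak Dirichlet processes developed
in \cite{GRweak}.

Our proof avoids that term altogether. We let the state follow the
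\emph{uncontrolled} equation between the points of a fine partition, and
at each point we add the drift $\int F_1\,ds$ accumulated since the
previous one. Along this process the control contributes a finite sum of
increments of $v_i$, which converges as soon as $v_i\to v$. Only after
this limit do we refine the partition. At that stage the only gradient
needed is that of $v$, which is continuous.

Section \ref{STATEMENT} contains the statements, and Section
\ref{NOTATIONS} the notations and two standard facts. The proofs are in
Section \ref{PROOF}. Section \ref{EXAMPLE} gives the example on
integrability, and Section \ref{COMPARISON} compares the method with
earlier ones and records the ideas it borrows.

\section{The statement of the verification theorems\label{STATEMENT}}

Let $W$ be an $m$-dimensional Brownian motion on a stochastic basis
$(\Omega,(\mathcal F_s)_{s\ge0},\Prob)$ satisfying the usual conditions.
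The control space $U$ is a subset of a Euclidean space, and for the moment
the horizon $T$ is finite. The set $\Zad(t)$ of admissible controls
consists of the measurable adapted processes $z:[t,T]\times\Omega\to U$
with a.s.\ integrable paths. The state equation is
\begin{equation}\label{eq:state}
dy(s)=[F_0(s,y(s))+F_1(s,y(s),z(s))]\,ds+B(s,y(s))\,dW(s),
\quad y(t)=x\in\R^n .
\end{equation}

\begin{Hypothesis}\label{hp:state}
The maps $F_0$, $F_1$, $B$ are continuous, and there are constants $C,K$
such that, for all values of the arguments,
\begin{align*}
|\langle F_0(s,x)-F_0(s,x'),x-x'\rangle|+\|B(s,x)-B(s,x')\|^2
&\le C|x-x'|^2,\\
|\langle F_0(s,x),x\rangle|+\|B(s,x)\|^2&\le C(1+|x|^2),\\
|F_1(s,x,z)-F_1(s,x',z)|&\le K|x-x'|,\\
|F_1(s,x,z)|&\le K(1+|x|+|z|).
\end{align*}
\end{Hypothesis}

In \cite{GR} the last bound is imposed on $|\langle F_1(s,x,z),x\rangle|$.
That version implies ours with $3K$ in place of $K$: test it on unit
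vectors $x$ and use the Lipschitz bound.

The cost and the value function are
\[
J(t,x;z)=\E\Big[\int_t^Tl(s,y(s),z(s))\,ds+\phi(y(T))\Big],\qquad
V(t,x)=\inf_{z\in\Zad(t)}J(t,x;z),
\]
and the Hamiltonians are
\[
H^0_{CV}(s,x,p;z)=\langle F_1(s,x,z),p\rangle+l(s,x,z),\qquad
H^0(s,x,p)=\inf_{z\in U}H^0_{CV}(s,x,p;z).
\]

\begin{Hypothesis}\label{hp:cost}
The functions $l$, $\phi$, $H^0$ are real valued and continuous. For every
admissible control, $\E\int_t^Tl^-(s,y(s),z(s))\,ds<+\infty$ and
$J(t,x;z)$ is well defined in $(-\infty,+\infty]$.
\end{Hypothesis}

With
$\Lo u=\partial_su+\langle F_0,\partial_xu\rangle
+\frac12\mathrm{Tr}[B^*\partial_{xx}u\,B]$, the HJB equation reads
\begin{equation}\label{eq:HJB}
\Lo v(s,x)+H^0(s,x,\partial_xv(s,x))=0,\qquad v(T,x)=\phi(x).
\end{equation}

\begin{Definition}\label{df:strong}
Let $u,h$ be continuous on $[0,T]\times\R^n$. We call $u$ a strong
solution of $\Lo u=h$ if there are $u_i\in C^{1,2}$ such that $u_i\to u$
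and $\Lo u_i\to h$ uniformly on compact sets. We call $v\in C^{0,1}$ a
strong solution of (\ref{eq:HJB}) if $v(T,\cdot)=\phi$ and $v$ is a strong
solution of $\Lo v=h$ with $h(s,x)=-H^0(s,x,\partial_xv(s,x))$.
\end{Definition}

This is the notion of \cite[Definitions 4.2 and 4.6]{GR}. Given $v$ and
$(t,x)$, we say that a control $z$ is \emph{of class (D)} if the random
variables $v(\tau,y(\tau))$, where $\tau$ ranges over the stopping times
with values in $[t,T]$, are uniformly integrable.

\begin{Theorem}\label{th:main}
Assume Hypotheses \ref{hp:state} and \ref{hp:cost}, and let $v\in C^{0,1}$
be a strong solution of (\ref{eq:HJB}). Fix $(t,x)$ and suppose that the
controls of finite cost are of class (D). Then the following hold.
\begin{enumerate}
\item[(i)] $v(t,x)\le V(t,x)$.
\item[(ii)] Let $z\in\Zad(t)$ be of class (D) and satisfy,
$ds\otimes\Prob$-a.e.,
\begin{equation}\label{eq:min}
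H^0(s,y(s),\partial_xv(s,y(s)))=H^0_{CV}(s,y(s),\partial_xv(s,y(s));z(s)).
\end{equation}
Then $z$ is optimal at $(t,x)$ and $v(t,x)=V(t,x)$.
\end{enumerate}
\end{Theorem}

Neither (a) nor (b) is assumed, and no growth condition is placed on
$\partial_xv$. Class (D) is checked by the usual moment estimate.

\begin{Proposition}\label{pr:D}
Assume Hypothesis \ref{hp:state} and let $|v(s,x)|\le c(1+|x|^q)$ for some
$q\ge1$. A control $z$ is of class (D) in each of the following cases:
\begin{enumerate}
\item $|F_1(s,x,z)|\le c(1+|x|)$ on $[0,T]\times\R^n\times U$, which is
true if (b) holds or if $U$ is bounded;
\item $\E\big(\int_t^T|z(s)|\,ds\big)^q<+\infty$.
\end{enumerate}
\end{Proposition}

\begin{Remark}\label{rm:source}\rm
Theorem \ref{th:main} and Proposition \ref{pr:D} give
\cite[Theorem 2.7]{GR}, and case (b) of \cite[Theorem 4.9]{GR}, exactly as
they are stated there.

In case (a) the statement in \cite{GR} has no integrability condition, but
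its proof uses one. It takes expectations and discards the stochastic
integral, invoking the polynomial growth of $v$ and $\partial_xv$. This
presupposes moments of $y$, which may be infinite when $z$ is only a.s.\
integrable. Class (D) asks no more than that step does (Remark
\ref{rm:D}). With no condition at all, conclusion (i) is false even for
smooth $v$ (Section \ref{EXAMPLE}).\qed
\end{Remark}

For the infinite horizon problem, let $F_0,F_1,B$ be independent of time,
let $\lambda>0$, and let $l_1$ be bounded and continuous. Admissible
controls now have a.s.\ locally integrable paths, and $V_0(x)$ is the
infimum of $\E\int_0^{\infty}e^{-\lambda s}l_1(y(s),z(s))\,ds$ with
$y(0)=x$. Define $H^1_{CV}$ and $H^1$ as above, with $l_1$ in place of
$l$, and write $\Lo=\partial_s+L_0$. A function $v\in C^1(\R^n)$ is a
strong solution of
\begin{equation}\label{eq:HJBell}
\lambda v=L_0v+H^1(x,\partial_xv)
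\end{equation}
if there are $v_i\in C^2(\R^n)$ such that $v_i\to v$ and
$\lambda v_i-L_0v_i\to H^1(\cdot,\partial_xv)$ uniformly on compact sets.
The next result is \cite[Theorems 2.8 and 4.16]{GR}, without (a) and (b).

\begin{Theorem}\label{th:inf}
Assume Hypothesis \ref{hp:state}, and let $H^1$ be finite and continuous.
If $v\in C^1(\R^n)$ is a bounded strong solution of (\ref{eq:HJBell}),
then $v\le V_0$. If an admissible control $z$, with $y(0)=x$, satisfies
\[
H^1(y(s),\partial_xv(y(s)))=H^1_{CV}(y(s),\partial_xv(y(s));z(s)),
\qquad ds\otimes\Prob\mbox{-a.e.},
\]
then $z$ is optimal and $v(x)=V_0(x)$.
\end{Theorem}

\section{Notations and preliminaries\label{NOTATIONS}}

The space $C^{0,1}$ consists of the functions $u$ on $[0,T]\times\R^n$
that are continuous together with $\partial_xu$. In $C^{1,2}$, the
derivatives $\partial_su$ and $\partial_{xx}u$ are continuous as well.
Matrices carry the Hilbert-Schmidt norm. The letter $c$ denotes a constant
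that may change from line to line. Convergence \emph{u.c.p.}\ means
convergence in probability of the supremum over $[t,T]$; it implies a.s.\
uniform convergence along a subsequence.

We use the standard existence theorem for monotone equations
\cite[Theorem 1.2]{Kry}, in the following form. Under Hypothesis
\ref{hp:state}, equation (\ref{eq:state}) has a unique continuous adapted
solution. So does the uncontrolled equation
\begin{equation}\label{eq:free}
dX(s)=F_0(s,X(s))\,ds+B(s,X(s))\,dW(s),
\end{equation}
started at any time $r$ from any $\mathcal F_r$-measurable random
variable. We also need the following well known fact.

\begin{Lemma}\label{lm:closed}
If continuous local martingales $N^k$ with $N^k(t)=0$ converge u.c.p.\ to
$N$, then $N$ is a continuous local martingale.
\end{Lemma}

\textbf{Proof.} We may assume that the convergence is a.s.\ uniform. The
paths of the $N^k$ are then equicontinuous, so $S=\sup_k|N^k|$ is
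continuous and adapted. Let $\tau_R=\inf\{s:S(s)\ge R\}\wedge T$. The
processes $N^k(\cdot\wedge\tau_R)$ are martingales bounded by $R$, hence
so is their limit. Finally, a.s.\ $\tau_R=T$ for $R$ large.\qed

\section{Proof of the verification theorems\label{PROOF}}

The whole difficulty lies in the following chain rule.

\begin{Theorem}\label{th:chain}
Let $F_0,B$ be as in Hypothesis \ref{hp:state}, and let $u\in C^{0,1}$ be
a strong solution of $\Lo u=h$. Let $b$ be a measurable adapted process
with a.s.\ integrable paths, and let $y$ solve
\[
dy(s)=[F_0(s,y(s))+b(s)]\,ds+B(s,y(s))\,dW(s),\qquad y(t)=x.
\]
Then
\[
M(s)=u(s,y(s))-u(t,x)-\int_t^s\big[h(r,y(r))
+\langle\partial_xu(r,y(r)),b(r)\rangle\big]dr
\]
is a continuous local martingale on $[t,T]$.
\end{Theorem}

\textbf{Proof.} Put $A(s)=\int_t^sb(r)\,dr$. Divide $[t,T]$ into $k$ equal
parts by points $t=t_0<\dots<t_k=T$, and let $[s]$ be the last of these
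points not exceeding $s$. Let $X=X^k$ be the right continuous process that
starts at $x$, solves (\ref{eq:free}) on each $[t_{j-1},t_j)$, and jumps
by $A(t_j)-A(t_{j-1})$ at $t_j$. Thus
\[
X(s)=x+\int_t^sF_0(r,X(r))\,dr+\int_t^sB(r,X(r))\,dW(r)+A([s]).
\]

\emph{Step 1. For fixed $k$, the process
\begin{align*}
M^k(s)=u(s,X(s))-u(t,x)&-\int_t^sh(r,X(r))\,dr\\
&-\sum_{t<t_j\le s}\big[u(t_j,X(t_j))-u(t_j,X(t_j-))\big]
\end{align*}
is a continuous local martingale.}

Replace $(u,h)$ by $(u_i,\Lo u_i)$, with $u_i$ as in Definition
\ref{df:strong}. By It\^o's formula between the jumps, the right hand side
becomes $\int_t^s\langle\partial_xu_i(r,X(r)),B(r,X(r))\,dW(r)\rangle$.
The paths of $X$ are bounded and the sum has at most $k$ terms. Hence, as
$i\to\infty$, these local martingales converge a.s.\ uniformly to $M^k$,
and Lemma \ref{lm:closed} applies.

\smallskip

\emph{Step 2. $X^k\to y$ u.c.p.\ as $k\to\infty$.}

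Let $Y(s)=y(s)+A([s])-A(s)$. Since $A$ is continuous, $Y\to y$ a.s.\
uniformly. Therefore, omitting the time variable,
\[
\gamma_k:=|F_0(Y)-F_0(y)|^2+2\|B(Y)-B(y)\|^2\longrightarrow0
\qquad\mbox{a.s.\ uniformly.}
\]
The difference $D=X-Y$ is continuous, $D(t)=0$, and
\[
dD=[F_0(X)-F_0(y)]\,ds+[B(X)-B(y)]\,dW.
\]
Adding and subtracting $F_0(Y)$ and $B(Y)$, we get from Hypothesis
\ref{hp:state}
\[
2\langle D,F_0(X)-F_0(y)\rangle+\|B(X)-B(y)\|^2\le\kappa|D|^2+\gamma_k,
\qquad\kappa=2C+1 .
\]
By It\^o's formula there is a continuous local martingale $N$, with
$N(t)=0$, such that
\[
e^{-\kappa(s-t)}|D(s)|^2\le N(s)+\int_t^s\gamma_k(r)\,dr .
\]
Fix $\eta,\delta>0$ and stop when the last integral reaches $\eta$. Up to
that time $\eta+N$ is a nonnegative local martingale which dominates the
left hand side. The maximal inequality for nonnegative supermartingales
gives
\[
\Prob\Big(\sup_se^{-\kappa(s-t)}|D(s)|^2\ge\delta\Big)
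\le\frac\eta\delta+\Prob\Big(\int_t^T\gamma_k(r)\,dr\ge\eta\Big).
\]
Letting $k\to\infty$ and then $\eta\to0$, we obtain $D\to0$ u.c.p.

\smallskip

\emph{Step 3. Conclusion.}

Pass to a subsequence along which $X^k\to y$ a.s.\ uniformly, and fix such
a path. By the mean value theorem there is a point $\xi_j$ on the segment
from $X(t_j-)$ to $X(t_j)$ with
\[
u(t_j,X(t_j))-u(t_j,X(t_j-))
=\int_{t_{j-1}}^{t_j}\langle\partial_xu(t_j,\xi_j),b(r)\rangle\,dr .
\]
So the sum in $M^k(s)$ equals $\int_t^{[s]}\langle p_k(r),b(r)\rangle\,dr$,
where $p_k=\partial_xu(t_j,\xi_j)$ on $(t_{j-1},t_j]$. Since
$|\xi_j-y(t_j)|\le\sup_s|X^k(s)-y(s)|$, and $y$ and $\partial_xu$ are
continuous, $p_k\to\partial_xu(\cdot,y(\cdot))$ uniformly. As $b$ is
integrable, the sum converges uniformly in $s$ to
$\int_t^s\langle\partial_xu(r,y(r)),b(r)\rangle\,dr$. The other terms of
$M^k$ converge uniformly because $u$ and $h$ are continuous. Thus
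$M^k\to M$ a.s.\ uniformly, and Lemma \ref{lm:closed} concludes the
proof.\qed

The rest is the classical argument, based on the fundamental identity.
Given a control $z$, we write $l(s)=l(s,y(s),z(s))$ and
\[
G(s)=H^0_{CV}(s,y(s),\partial_xv(s,y(s));z(s))
-H^0(s,y(s),\partial_xv(s,y(s)))\ge0 .
\]

\begin{Lemma}\label{lm:fund}
Assume Hypotheses \ref{hp:state} and \ref{hp:cost}, and let $v\in C^{0,1}$
be a strong solution of (\ref{eq:HJB}). For every $z\in\Zad(t)$ of class
(D),
\begin{equation}\label{eq:fund}
J(t,x;z)=v(t,x)+\E\int_t^TG(s)\,ds ,
\end{equation}
where both sides may be $+\infty$.
\end{Lemma}

\textbf{Proof.} Theorem \ref{th:chain}, with $u=v$ and
$b(s)=F_1(s,y(s),z(s))$, shows that
\begin{equation}\label{eq:M}
M(s)=v(s,y(s))-v(t,x)-\int_t^s[G(r)-l(r)]\,dr
\end{equation}
is a continuous local martingale. Let
$\tau_R=\inf\{s:|M(s)|\ge R\}\wedge T$. Then $\E M(\tau_R)=0$, so
\[
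\E\,v(\tau_R,y(\tau_R))+\E\int_t^{\tau_R}l^+(s)\,ds
=v(t,x)+\E\int_t^{\tau_R}[G(s)+l^-(s)]\,ds .
\]
Let $R\to\infty$. The first term tends to $\E\,\phi(y(T))$ by uniform
integrability, and the integrals converge by monotone convergence. It
remains to subtract the finite number $\E\int_t^Tl^-(s)\,ds$.\qed

\textbf{Proof of Theorem \ref{th:main}.} Since $G\ge0$, identity
(\ref{eq:fund}) gives $J(t,x;z)\ge v(t,x)$ for every control of finite
cost. This proves (i). Under (\ref{eq:min}) we have $G=0$, so
$J(t,x;z)=v(t,x)\le V(t,x)$. This proves (ii).\qed

\textbf{Proof of Theorem \ref{th:inf}.} For every finite $T$, the bounded
function $e^{-\lambda s}v(x)$ is a strong solution of (\ref{eq:HJB}) with
$l=e^{-\lambda s}l_1$ and $\phi=e^{-\lambda T}v$. Indeed in this case
$H^0(s,x,p)=e^{-\lambda s}H^1(x,e^{\lambda s}p)$, and we may use the
approximations $e^{-\lambda s}v_i(x)$. All controls are of class (D), so
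Lemma \ref{lm:fund} yields
\[
\E\Big[\int_0^Te^{-\lambda s}l_1(y(s),z(s))\,ds+e^{-\lambda T}v(y(T))\Big]
=v(x)+\E\int_0^Te^{-\lambda s}\,[H^1_{CV}-H^1]\,ds ,
\]
the Hamiltonians being evaluated along the trajectory. Let $T\to\infty$,
using dominated convergence on the left and monotone convergence on the
right, and conclude as above.\qed

\textbf{Proof of Proposition \ref{pr:D}.} Under (b) we have
$|F_1|=|B(B^{-1}F_1)|\le c\|B\|\le c(1+|x|)$, as claimed in case 1. In
both cases $|F_1(s,y(s),z(s))|\le c(1+|y(s)|)+\zeta(s)$, with $\zeta=0$ or
$\zeta=K|z|$. For $\rho=(1+|y|^2)^{1/2}$, It\^o's formula gives
\[
\rho(s)\le\rho(t)+\int_t^s(c\rho+\zeta)\,dr+N(s),
\qquad d\langle N\rangle\le c\rho^2\,ds,
\]
where $N$ is a continuous local martingale. Stop $\rho$ and $N$ when
$\rho$ reaches a level $R>\rho(t)$, and let $S$ be the running maximum of
the stopped $\rho$. By the inequalities of Burkholder-Davis-Gundy, Young
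and Jensen, for every $\varepsilon>0$,
\[
\E\sup_{r\le s}|N(r)|^q
\le c\,\E\Big(S(s)\int_t^sS(r)\,dr\Big)^{q/2}
\le\varepsilon\,\E S(s)^q+c_\varepsilon\int_t^s\E S(r)^q\,dr .
\]
For small $\varepsilon$, Gronwall's lemma gives
$\E S(T)^q\le c\,(1+|x|^q+\E(\int_t^T\zeta\,dr)^q)$, with $c$ independent
of $R$. Hence $\sup_s|v(s,y(s))|$ is integrable.\qed

\begin{Remark}\label{rm:D}\rm
The stochastic integral discarded in the proof of \cite[Lemma 4.10]{GR} is
the process $M$ in (\ref{eq:M}). Suppose, as that proof takes for granted,
that $M$ is a martingale and that both terms of the cost are integrable.
Then (\ref{eq:M}) at $s=T$ shows that $\int_t^TG\,ds$ is integrable, and
\[
|v(\tau,y(\tau))|\le|v(t,x)|+|M(\tau)|+\int_t^T[G(s)+|l(s)|]\,ds
\]
shows that the control is of class (D).\qed
\end{Remark}

\section{An example: integrability cannot be omitted\label{EXAMPLE}}

This section is not needed for the proofs above. We construct data which
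satisfy every printed hypothesis of \cite[Theorem 4.9]{GR}, with a smooth
$v$, but for which $v\le V$ fails. The mechanism is that of the doubling
strategies of mathematical finance \cite{HP}.

Let $T=1$, $n=2$, $m=1$, $U=\R^2$, $F_0=0$, $B=(1,0)^*$, and
\[
F_1(x,z)=(|z|^{1/2}-|x|)^+\,z/|z|,\qquad F_1(x,0)=0 .
\]
This map is continuous, is $1$-Lipschitz in $x$, and satisfies
$|\langle F_1(x,z),x\rangle|\le|z|$. Any value $w\ne0$ is attained at
$z=(|w|+|x|)^2w/|w|$. So every adapted drift with bounded paths comes from
an admissible control, and we may regard $w=F_1(x,z)$ as the control.

Put $f(r)=\log(1+e^r)$ and $v(x)=\phi(x)=f(x_1x_2)$. Under the control
$w$, the drift of $v(y)$ is $g(y,w)$, where
\[
g(x,w)=\langle w,\partial_xv\rangle+\tfrac12\partial_{x_1x_1}v
=f'(x_1x_2)\Big[w_1x_2+w_2x_1+\frac{x_2^2}{2(1+e^{x_1x_2})}\Big].
\]
The two vector fields
\[
a_0(x)=\Big(-\frac{x_2}{2(1+e^{x_1x_2})},\,0\Big),\qquad
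a_1(x)=a_0(x)+(-x_1x_2,\,x_2^2)
\]
satisfy $g(x,a_j(x))=0$ and $|a_j(x)|\le R(x):=|x|+|x|^2$. We choose the
running cost
\[
l=g(x,w)^-+\big((|w|-R(x))^+\big)^2 ,
\]
which vanishes at $w=a_0(x)$ and at $w=a_1(x)$.

The costs $l$ and $\phi$ are continuous and nonnegative. The control $z=0$
has finite cost, so $V$ is finite. Since $l$ grows quadratically in $w$,
locally uniformly in $x$, the Hamiltonian $H^0$ is finite and continuous.
Moreover
\[
\Lo v+H^0(x,\partial_xv)
=\inf_w\big\{g(x,w)^++\big((|w|-R(x))^+\big)^2\big\}=0 .
\]
Thus $v$ is a smooth solution of (\ref{eq:HJB}). It grows polynomially
together with its gradient, and (a) holds with $v_i=v$.

Start at time $0$ from $x=(1,1)$ with the feedback $a_1$. Then
$y_2(s)=1/(1-s)$, and $y_1$ solves an equation that is Lipschitz on compact
subintervals of $[0,1)$. The product $P=y_1y_2$ satisfies
\[
dP=y_2\,dW-\frac{y_2^2}{2(1+e^P)}\,ds,\qquad\mbox{so}\qquad
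P(s)\le1+\int_0^s\frac{dW(r)}{1-r}.
\]
The last integral is a time changed Brownian motion whose clock tends to
infinity as $s\uparrow1$. Hence $P$ reaches $0$ at a stopping time $\tau$
with $\tau<1$ a.s. From $\tau$ on, use the feedback $a_0$. Then $y_2$
stays constant, and $y_1$ has a bounded Lipschitz drift.

The resulting control $z$ has bounded paths, so it is admissible, and its
running cost is zero. The process $v(y)$ is a nonnegative local
martingale, hence a supermartingale. Therefore
\[
V(0,x)\le J(0,x;z)=\E\,v(y(1))\le\E\,v(y(\tau))=f(0)<f(1)=v(x).
\]

\section{Comparison with other verification results\label{COMPARISON}}

\subsection{The weak Dirichlet approach}

Under (a) one can pass to the limit directly in It\^o's formula, so the
substantial case of \cite{GR} is (b). There the drift is absorbed by
Girsanov's theorem. The limiting martingale is then identified through the
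Fukushima-Dirichlet decomposition for $C^{0,1}$ functions, which
\cite{GRweak} proves by stochastic calculus via regularization.

The later work on strong solutions that we know follows the same scheme.
Fabbri and Russo \cite{FR}, in Hilbert spaces, allow the drift to be a sum
of a term of type (a) and a term of type (b). Ciccarella and Russo
\cite{CR1,CR2} allow coefficients that are discontinuous in time, and
assume either (a) or a Novikov condition. The verification theorem for
$C^1$ value functions in \cite{BTW} also rests on weak Dirichlet
processes.

The proof of Theorem \ref{th:chain} needs no change of measure, no
covariation of nonsmooth functionals, and no distinction of cases. It also
gives more. For instance, in the degenerate problems of
\cite[Remark 7.2]{GR} the remaining obstacle is to check (a), and this is
no longer necessary.

The weak Dirichlet approach does have two features that ours lacks. It
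identifies $M$ as $\int\langle\partial_xu,B\,dW\rangle$, which the
verification theorem does not need. Also, under (a) or (b), its chain rule
holds for merely continuous $F_0$ and $B$, whereas we use Hypothesis
\ref{hp:state}. That hypothesis is part of the theorem we set out to
prove, but it excludes the exit time application with continuous diffusion
coefficient in \cite[Section 6]{GR}.

\subsection{Perturbation and splitting methods}

The closest idea is that of comparing a perturbed process with the
unperturbed one, so that a first order perturbation of the generator costs
only one derivative. It is familiar from the work of Da Prato and others
on perturbations of Ornstein-Uhlenbeck operators; see e.g.\
\cite{DPT,Manca}. Federico and Gozzi \cite{FG} used the theory of
$\pi$-semigroups to prove a Dynkin formula and a verification theorem for
mild solutions, with no structure condition. Their state is an additively
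controlled Ornstein-Uhlenbeck process in a Hilbert space, so their result
does not cover (\ref{eq:state}). Kella and Yor \cite{KY} combine Dynkin's
formula with the Lebesgue-Stieltjes formula, for functions of a Markov
process and of a separate process of finite variation.

The process $X^k$ is a Lie-Trotter splitting, a classical approximation
scheme for stochastic equations; see \cite{BGR} and the survey \cite{Vov}.
Step 2 is the usual monotonicity estimate, as in \cite{Kry}. Lemma
\ref{lm:closed} is also used in \cite{GRweak}, and the passage from the
fundamental identity to the verification theorem is the same as in
\cite{GR}. What we have not found in the literature is the use of the
splitting to take the limit $u_i\to u$ before any gradient appears, and
the resulting removal of (a) and (b).

\end{document}
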